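\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}
\title[Bracket estimates for truncated logarithms]{Sharp bracket estimates for truncated logarithms of flows on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

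\begin{abstract}
We estimate the distance between a time dependent flow on a Riemannian
manifold and the exponential of its Magnus series truncated at order $\kappa$.
Only two quantities attached to the driving vector fields enter: the size of
their Lie brackets of length exactly $\kappa+1$, and the symmetric part of the
first derivative of the fields themselves. The estimate is dimension free and
holds in $p$-variation for every $p<\kappa+1$. We show that the bracket
hypothesis is necessary and that the range of $p$ and the exponential growth
rate are optimal. This improves a theorem of Driver. Consequences are given for
differentials of flows, rough differential equations, and unitary evolutions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec.1}

Throughout, $M$ is a connected Riemannian manifold without boundary, with
distance $d$, Levi-Civita derivative $\nabla$, and curvature tensor $\Rm$. We
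fix $\kappa\in\mathbb{N}$ and a finite dimensional real vector space $E$ with an
arbitrary norm $|\cdot|$. Constants denoted by $c(\kappa)$, and those implied by
$\lesssim$, depend on $\kappa$ alone.

\begin{definition}[Dynamical systems]
A \textbf{dynamical system} is a linear map $a\mapsto V_a$ from $E$ to the space
$\Gamma(TM)$ of smooth vector fields. For $X\in\Gamma(TM)$ we write $e^{tX}$ for
its flow and $|X|_M$ for its supremum norm. For two possibly partially defined
maps of $M$, let $d_M(f,h):=\sup_m d(f(m),h(m))$, the supremum being over the
points where both are defined.
\end{definition}

The series of Magnus \cite{Magnus} and Strichartz \cite{Strichartz} is a formal
logarithm for the flow $\mu^\xi$ of $V$ driven by a path $\xi$. It usually
diverges, so one asks how well $\mu^\xi$ is approximated by the exponential of
the truncation $V_{C^\xi}$ at order $\kappa$. (The notation is explained in
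Subsection \ref{sec.1.1}.) Driver \cite[Theorem 1.30]{Driver} proved, for
Euclidean $E$, that
\begin{equation}\label{e.driver}
d_M(\mu^\xi,e^{V_{C^\xi}})\lesssim|V^{(\kappa)}|_M|\nabla V^{(\kappa)}|_M\,
e^{c(\kappa)|\nabla V^{(\kappa)}|_M\max(N,N^\kappa)}N^{\kappa+1}.
\end{equation}
Here $N=N_T^*(\dot\xi):=\max_k(\int_0^T|\dot\xi_k|dt)^{1/k}$, while
$|V^{(\kappa)}|_M$ and $|\nabla V^{(\kappa)}|_M$ bound all brackets of length at
most $\kappa$ and their derivatives. He also showed that the factor in front of
the exponential may be replaced by a bound on brackets of lengths
$\kappa+1,\dots,2\kappa$.

Related estimates in flat space, in terms of norms of derivatives of the fields,
are in \cite{Bailleul,BGLY,BLM}. For unitary evolutions there are recent bounds
involving only commutators. Fang, Liu and Zhu \cite{FLZ} use commutators of
lengths $\kappa+1,\dots,\kappa^2+2\kappa$ and a short time step. For the
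Baker--Campbell--Hausdorff series, Arnal, Casas and Ruiz-Benito \cite{ACR} use
lengths $\kappa+1,\dots,\kappa^2-1$ when $\kappa\geq2$. The leading term of the
error, however, involves length $\kappa+1$ only. We show that this one length
controls the whole error, and we determine the correct exponential factor. The
main results are Theorems \ref{thm.main} and \ref{thm.sharp}.

\subsection{Free nilpotent groups and driving paths}\label{sec.1.1}

Let $F=\oplus_{k=1}^\kappa F_k$ be the Lie algebra generated by $E$ in the
truncated tensor algebra $\oplus_{k=0}^\kappa E^{\otimes k}$, and let
$G=\exp F$ be the free nilpotent group of step $\kappa$. The dilation
$\delta_\lambda$ multiplies degree $k$ by $\lambda^k$. We extend $V$ linearly to
tensors by $V_{a_1\otimes\dots\otimes a_k}=V_{a_1}\cdots V_{a_k}$. This
differential operator $V_A$ is a vector field when $A\in F$.

\begin{notation}[Words]
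A \textbf{word} is a finite sequence $w=(a_1,\dots,a_n)$ in $E$. Let
\[
\ell(w):=\sum_i|a_i|,\qquad S(w):=e^{a_1}\cdots e^{a_n}\in G,\qquad
\mu^w:=e^{V_{a_n}}\circ\dots\circ e^{V_{a_1}}.
\]
We write $vw$ for concatenation, $\lambda w:=(\lambda a_1,\dots,\lambda a_n)$,
and $\bar w:=(-a_n,\dots,-a_1)$. The \textbf{Carnot--Carath\'eodory} norm and
distance on $G$ are
\[
\|x\|:=\inf\{\ell(w):S(w)=x\}\quad\text{and}\quad\rho(x,y):=\|x^{-1}y\|.
\]
\end{notation}

\begin{definition}[Oscillation]
For a continuous $g:[0,T]\to G$, let $D$ be the $\rho$-diameter of its image and
$\|g\|_p$ its $p$-variation with respect to $\rho$. Let $n_g(r)$ be the largest
number of non-overlapping intervals $[s,t]$ with $\rho(g(s),g(t))\geq r$, and put
\[
\cA(g):=\int_0^\infty n_g(r)\,r^\kappa\,dr.
\]
\end{definition}

Since $1\leq n_g(r)\leq\|g\|_p^pr^{-p}$ for $r\leq D$ and $n_g(r)=0$ for $r>D$,
\begin{equation}\label{e.A}
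\frac{D^{\kappa+1}}{\kappa+1}\leq\cA(g)\leq
\frac{D^{\kappa+1-p}\|g\|_p^p}{\kappa+1-p}\qquad\text{for }1\leq p<\kappa+1.
\end{equation}

\begin{definition}[Truncated logarithms]
For $\xi\in C^1([0,T],F)$, let $g^\xi$ solve $\dot g=g\dot\xi$ with $g(0)=1$, and
let $C^\xi:=\log g^\xi(T)$. Let $\mu^\xi(m):=y(T)$, where
$\dot y=V_{\dot\xi(t)}(y)$ and $y(0)=m$. Let $\Gamma^\xi$ be the loop in $G$ which
follows $g^\xi$ and returns to $1$ along $\{e^{sC^\xi}:0\leq s\leq1\}$. Its
\textbf{radius} is
\[
R=R(\xi):=\max_{x\in\Gamma^\xi}\rho(x,g^\xi(T)).
\]
\end{definition}

We will see in Section \ref{sec.3} that $\cA(g^\xi)<\infty$ and that
$R\lesssim D$, where $D$ is the diameter of $g^\xi$.

\subsection{Approximate logarithm theorems}

\begin{ass}\label{ass.1}
Each $V_a$ with $a\in E$ is complete, and the numbers
\begin{align*}
L&:=\sup\{|\langle\nabla_vV_a,v\rangle|:|a|\leq1,\ v\in TM,\ |v|=1\},\\
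\cB&:=\sup\{|[\cdots[[V_{a_0},V_{a_1}],V_{a_2}],\dots,V_{a_\kappa}]|_M:|a_i|\leq1\}
\end{align*}
are finite. This is assumed unless we say otherwise.
\end{ass}

If $M$ is complete, the completeness of $V_a$ follows from $L<\infty$; see Lemma
\ref{lem.lip}.

\begin{theorem}\label{thm.main}
For every $\xi\in C^1([0,T],F)$,
\begin{equation}\label{e.main}
d_M(\mu^\xi,e^{V_{C^\xi}})\lesssim\cB\,(1+LR)^\kappa e^{LR}\,\cA(g^\xi).
\end{equation}
If $M$ is complete, both maps are defined on all of $M$.
\end{theorem}

\begin{corollary}\label{cor.p}
For $1\leq p<\kappa+1$,
\begin{equation}\label{e.p}
d_M(\mu^\xi,e^{V_{C^\xi}})\lesssim
\cB\,e^{c(\kappa)LD}\,\frac{D^{\kappa+1-p}\|g^\xi\|_p^p}{\kappa+1-p}.
\end{equation}
In particular,
\begin{equation}\label{e.N}
d_M(\mu^\xi,e^{V_{C^\xi}})\leq c\,\cB\,e^{cLN}N^{\kappa+1},\qquad N=N_T^*(\dot\xi),
\end{equation}
where $c=c(\kappa)$ if $\xi$ is $E$-valued, and $c$ may also depend on $E$ and
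the chosen norms on the $F_k$ otherwise. Moreover, for $A,B\in F$ and
$N=\|e^A\|+\|e^B\|$,
\begin{equation}\label{e.bch}
d_M(e^{V_B}\circ e^{V_A},e^{V_{\log(e^Ae^B)}})\lesssim\cB\,e^{c(\kappa)LN}N^{\kappa+1}.
\end{equation}
\end{corollary}

We have $L\leq|\nabla V^{(\kappa)}|_M$ and
$\cB\lesssim|V^{(\kappa)}|_M|\nabla V^{(\kappa)}|_M$. So for each fixed $E$,
Eq.~(\ref{e.N}) implies Eq.~(\ref{e.driver}), with $N$ in place of
$\max(N,N^\kappa)$. No derivative of a bracket is needed. For instance, if
$\kappa\geq2$ and
\[
V_{e_1}=\partial_x,\qquad
V_{e_2}=\varepsilon^\kappa\sin(x/\varepsilon+z/\varepsilon^\kappa)\,\partial_y
\quad\text{on }\R^3,
\]
then $L$ and $\cB$ stay bounded as $\varepsilon\downarrow0$, although
$|\nabla[V_{e_1},V_{e_2}]|_M\geq1/\varepsilon$.

To discuss optimality, let $\cW(\xi,\Lambda)$ be the least constant such that
\[
d_M(\mu^\xi,e^{V_{C^\xi}})\leq\cW(\xi,\Lambda)\,\cB
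\]
for all complete $M$ and all $V$ satisfying Assumption \ref{ass.1} with
$L\leq\Lambda$.

\begin{theorem}[Optimality]\label{thm.sharp}\
\begin{enumerate}
\item Let $V$ be any dynamical system of complete fields. If
$d_M(\mu^\xi,e^{V_{C^\xi}})\leq K(\int_0^T|\dot\xi|dt)^{\kappa+1}$ for all
sufficiently short $E$-valued $\xi$, then $\cB\lesssim K$.
\item For every $\xi$ such that $\Gamma^\xi$ is a simple closed curve,
\[
\lim_{\Lambda\to\infty}\Lambda^{-1}\log\cW(\xi,\Lambda)=R(\xi).
\]
\item Let $E=\R^2$ be Euclidean, $1\leq p<\kappa+1$, and $q\in\mathbb{N}$. There
is an $E$-valued $\xi$ with $D\leq1$, $\|g^\xi\|_p^p\leq q$, and
$\cW(\xi,0)\gtrsim q/(\kappa+1-p)$. In particular, $\cW(\xi,0)$ is unbounded on
$\{\|g^\xi\|_{\kappa+1}\leq1\}$.
\end{enumerate}
\end{theorem}

The next theorem is the counterpart of \cite[Theorem 1.32]{Driver}. Second
derivatives are now needed only for the generating fields. Let $d^{TM}$ be the
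distance on $TM$ for which a curve $v(s)$ over $\sigma(s)$ has squared speed
$|\sigma'|^2+|\nabla_sv|^2$. Let $\cB'$ be defined as $\cB$, with $|\nabla Y|_M$
in place of $|Y|_M$ for each bracket $Y$, and let
\[
H:=\sup\{|\nabla^2_{u\otimes v}V_a+\Rm(V_a,u)v|:|a|,|u|,|v|\leq1\}.
\]

\begin{theorem}\label{thm.diff}
Suppose also that $H,\cB'<\infty$, and put
\[
\Theta:=\big((1+HR)\cB+\cB'\big)(1+LR)^\kappa e^{2LR}\cA(g^\xi).
\]
Then $d^{TM}(\mu^\xi_*v,e_*^{V_{C^\xi}}v)\lesssim\Theta\,e^{LR+c(\kappa)\Theta}$
for every unit vector $v$ at which both differentials are defined.
\end{theorem}

Driver \cite{Driver2} proved global existence for rough differential equations
on a complete manifold when $|V^{(\kappa)}|_M+|\nabla V^{(\kappa)}|_M<\infty$.
Other criteria, in flat space, are in \cite{BC,LY,ABZ}. Assumption \ref{ass.1}
turns out to be enough.

\begin{corollary}[Rough flows]\label{cor.rough}
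Let $M$ be complete, $\kappa\leq p<\kappa+1$, and let $g:[0,T]\to G$ be
continuous with $g(0)=1$ and $\|g\|_p<\infty$. Then solutions of the rough
equation $dy=V(y)\,dg$ do not explode. Moreover, Eq.~(\ref{e.p}) holds with
$g^\xi$, $C^\xi$ and $\mu^\xi$ replaced by $g$, $\log g(T)$ and the solution map.
\end{corollary}

\begin{corollary}[Unitary evolutions]\label{cor.unitary}
Let $A(t)$ be a continuous path of skew-Hermitian matrices of any size, let
$\dot U=AU$ with $U(0)=I$, and let $\Omega$ be the sum of the first $\kappa$ terms
of the Magnus series on $[0,T]$. Then, in operator norm and for every $T$,
\[
\|U(T)-e^\Omega\|\lesssim T^{\kappa+1}\sup_{t_0,\dots,t_\kappa\in[0,T]}
\|[\cdots[A(t_0),A(t_1)],\dots,A(t_\kappa)]\|.
\]
\end{corollary}

\begin{remark}[Limitations]
We do not know whether the factor $(1+LR)^\kappa$ in Eq.~(\ref{e.main}) is needed.
We do not track the growth of the implied constants in $\kappa$, whereas the
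short time bound of \cite{FLZ} has an absolute constant. Under his stronger
hypotheses, Driver has a version of Eq.~(\ref{e.bch}) which vanishes linearly in
the size of each of $A$ and $B$. Example \ref{ex.bch} shows that this refinement
fails for bounds depending only on $L$ and $\cB$.
\end{remark}

The proof never differentiates $e^{V_{C^\xi}}$. Instead, we regard
$s\mapsto e^{sC^\xi}$ as a path of finite $\kappa$-variation, approximate
$\Gamma^\xi$ by a word, and fill that word with small cells. Section \ref{sec.2}
estimates the error made on one cell, and Section \ref{sec.3} gives dimension
free estimates in $G$. The filling is carried out in Section \ref{sec.4}. Section
\ref{sec.5} treats differentials and Section \ref{sec.6} contains the lower
bounds.

\section{Geometric notation and background}\label{sec.2}

\begin{lemma}\label{lem.lip}
For every word $w$, $v\in TM$, and $m\in M$,
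\[
|\mu^w_*v|\leq e^{L\ell(w)}|v|\quad\text{and}\quad
d(m,\mu^w(m))\leq\ell(w)e^{L\ell(w)}\max_{|a|\leq1}|V_a(m)|.
\]
If $M$ is complete, then $L<\infty$ already implies that each $V_a$ is complete.
\end{lemma}

\begin{proof}
The vector $v_t=e^{tV_a}_*v$ satisfies $\nabla_tv_t=\nabla_{v_t}V_a$, so
$|v_t|\leq e^{L|ta|}|v|$ as long as the flow exists. This gives the first
inequality. Taking $v=V_a(m)$ bounds the speed of the integral curve through $m$
by $e^{L|ta|}|V_a(m)|$. This gives the last assertion, and the second inequality
for one letter. The general case follows by induction from
\[
d(m,\mu^{(a)w}(m))\leq d(m,\mu^w(m))+e^{L\ell(w)}d(m,e^{V_a}(m)).\qedhere
\]
\end{proof}

\begin{notation}
For words $v,w$ let $\Delta(v,w):=d_M(\mu^v,\mu^w)$, and let
\[
\cE(t):=\sup\{\Delta(v,w):S(v)=S(w),\ \ell(v)\leq t,\ \ell(w)\leq t\}.
\]
\end{notation}

The function $\Delta$ satisfies the triangle inequality. As
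$\mu^{uv}=\mu^v\circ\mu^u$ and $\mu^u$ is a bijection, Lemma \ref{lem.lip} gives
\begin{equation}\label{e.Delta}
\Delta(uv,uw)=\Delta(v,w)\quad\text{and}\quad
\Delta(vu,wu)\leq e^{L\ell(u)}\Delta(v,w).
\end{equation}
Splitting a letter $a$ into $(sa,(1-s)a)$ with $0\leq s\leq1$ changes none of
$\ell$, $S$, $\mu$, and we do so freely.

To $w=(a_1,\dots,a_n)$ associate the polygon $x:[0,n]\to E$ with $\dot x=a_i$ on
$(i-1,i)$, and let
\[
S_k(w):=\int_{t_1<\dots<t_k}\dot x(t_1)\otimes\dots\otimes\dot x(t_k)\,d\mathbf{t}.
\]
Then $S(w)=\sum_{k\leq\kappa}S_k(w)$. We say that $\xi$ \textbf{traces} $w$ if it
is a $C^1$ increasing reparametrization of $x$. In that case $g^\xi(T)=S(w)$ and
$\mu^\xi=\mu^w$. Iterating the fundamental theorem of calculus gives Taylor's
formula: for smooth $f$ and $j\in\mathbb{N}$,
\begin{equation}\label{e.taylor}
f(\mu^w(m))=\sum_{k=0}^j(V_{S_k(w)}f)(m)+O(\ell(w)^{j+1})
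\quad\text{as }\ell(w)\to0.
\end{equation}
This is uniform in $m$ if the $V_a$ have compact support.

The next argument is a version for flows of the commutator bounds for product
formulas in \cite{CSTWZ}. See also the integral formulas of \cite{FR}.

\begin{lemma}[One cell]\label{lem.cell}
For all $t\geq0$, $\cE(t)\leq\cB(2t)^{\kappa+1}e^{2Lt}$.
\end{lemma}

\begin{proof}
Let $v,w$ be as in the definition of $\cE(t)$ and put
$u=\bar vw=(a_1,\dots,a_n)$. Then $S(u)=1$, $\ell(u)\leq2t$, and
$\Delta(v,w)=d_M(Id,\mu^u)$. Let $x$ be the polygon of $u$. For
$0\leq\lambda\leq1$, let $\nu_s$ be the flow of $\lambda V_{\dot x}$ from time $s$
to time $n$, and write $\Ad_fY=f_*Y\circ f^{-1}$. Differentiating each factor of
$\mu^{\lambda u}$ gives
\[
\frac{d}{d\lambda}\mu^{\lambda u}=Y_\lambda\circ\mu^{\lambda u},\qquad
Y_\lambda=\sum_i\Ad_{\nu_i}V_{a_i}=\int_0^n\Ad_{\nu_s}V_{\dot x(s)}\,ds.
\]
For any vector field $Y$ we have
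$\frac{d}{ds}\Ad_{\nu_s}Y=\lambda\Ad_{\nu_s}[V_{\dot x(s)},Y]$, and so
\[
\Ad_{\nu_s}Y=Y+\lambda\int_s^n\Ad_{\nu_\tau}[Y,V_{\dot x(\tau)}]\,d\tau.
\]
Using this identity $\kappa$ times shows
\[
Y_\lambda=\sum_{k=1}^\kappa\lambda^{k-1}V_{P_k}
+\lambda^\kappa\int_{s_0<\dots<s_\kappa}\Ad_{\nu_{s_\kappa}}
[\cdots[V_{\dot x(s_0)},V_{\dot x(s_1)}],\dots,V_{\dot x(s_\kappa)}]\,d\mathbf{s}.
\]
Here $P_k$ is the image of $S_k(u)$ under the linear map
$b_1\otimes\dots\otimes b_k\mapsto[\cdots[b_1,b_2],\dots,b_k]$. Since $S(u)=1$,
every $P_k$ vanishes. Lemma \ref{lem.lip} now gives
$|Y_\lambda|_M\leq\cB\ell(u)^{\kappa+1}e^{L\ell(u)}$, and we integrate over
$\lambda\in[0,1]$.
\end{proof}

\section{Nilpotent group results}\label{sec.3}

\begin{lemma}\label{lem.box}
Let $\mathfrak{u}=\oplus_{k=1}^\kappa\mathfrak{u}_k$ be a finite dimensional
graded Lie algebra with a norm, and let $U=\exp\mathfrak{u}$ be its simply
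connected group. Suppose that $\nu:U\to[0,\infty]$ satisfies $\nu(1)=0$ and
\[
\nu(uv)\leq\nu(u)+\nu(v),\quad\nu(u^{-1})=\nu(u),\quad
\nu(\delta_\lambda u)=\lambda\nu(u)\text{ for }\lambda>0.
\]
Let $\mathfrak{h}_k$ consist of those $X\in\mathfrak{u}_k$ for which
$\nu(e^{X+Y})<\infty$ for some $Y\in\oplus_{j>k}\mathfrak{u}_j$. Then
$\mathfrak{h}=\oplus\mathfrak{h}_k$ is a graded subalgebra. If
$\mathfrak{h}=\mathfrak{u}$, there is $c<\infty$ such that
$\nu(e^X)\leq c\max_k|X_k|^{1/k}$ for all $X$.
\end{lemma}

\begin{proof}
Products, inverses and dilations show that $\mathfrak{h}_k$ is a subspace. Group
commutators show that $[\mathfrak{h}_j,\mathfrak{h}_k]\subset\mathfrak{h}_{j+k}$.

Suppose $\mathfrak{h}=\mathfrak{u}$. Choose a basis $X_{k,i}$ of each
$\mathfrak{u}_k$ and corresponding elements $h_{k,i}=e^{X_{k,i}+Y_{k,i}}$ on which
$\nu$ is finite. The curve
$h_{k,i}(t)=(\delta_{|t|^{1/k}}h_{k,i})^{\operatorname{sgn}t}$ is continuous, its
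logarithm is $tX_{k,i}$ plus terms of higher degree, and
$\nu(h_{k,i}(t))=|t|^{1/k}\nu(h_{k,i})$. Removing the degrees $1,\dots,\kappa$ in
turn writes any $u\in U$ as an ordered product $\prod h_{k,i}(t_{k,i})$, with
$t_{k,i}$ continuous in $u$. So $\nu$ is bounded on compact sets, and dilation
gives the estimate.
\end{proof}

Applied to $G$, together with the formula for $S_k(w)$, this recovers the standard
fact that $\|x\|$ is comparable to $\max_{k\geq1}|x_k|^{1/k}$, with constants
depending on $E$; see \cite[Chapter 7]{FV}. In particular $\rho$ is a metric
inducing the usual topology. Expanding $g^\xi(s)^{-1}g^\xi(t)$ in iterated
integrals then gives
\begin{equation}\label{e.holder}
\rho(g^\xi(s),g^\xi(t))\leq c\max_k\Big(\int_s^t|\dot\xi_k|d\tau\Big)^{1/k},
\quad\text{and so}\quad\|g^\xi\|_\kappa\leq c'N_T^*(\dot\xi),
\end{equation}
where $c,c'$ depend on $E$. Thus $\cA(g^\xi)<\infty$. If $\xi$ is $E$-valued,
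approximation by polygons gives $\|g^\xi\|_1\leq\int_0^T|\dot\xi|dt$.

The next proposition is the reason our main constants do not depend on $E$. Its
proof cancels one degree at a time, as in composition methods \cite{Yoshida}.

\begin{proposition}\label{pro.free}
For $x\in G$ and $s,\lambda,\lambda'\in[0,1]$,
\[
\|e^{s\log x}\|\lesssim s^{1/\kappa}\|x\|\quad\text{and}\quad
\rho(\delta_\lambda x,\delta_{\lambda'}x)\lesssim|\lambda-\lambda'|^{1/\kappa}\|x\|.
\]
\end{proposition}

\begin{proof}
Let $\mathfrak{u}$ be the free Lie algebra on generators $c_1,\dots,c_\kappa$,
with $c_k$ of degree $k$, modulo degrees above $\kappa$. Put
$z=e^{c_1+\dots+c_\kappa}$ and
\[
\nu(u):=\inf\Big\{\sum_i\lambda_i:u=\prod_i(\delta_{\lambda_i}z)^{\pm1},\
\lambda_i\geq0\Big\},
\]
the products being finite. These objects depend only on $\kappa$.

Define $z_1=z$ and $z_{j+1}=(\delta_2z_j)z_j^{-2^j}$. By induction,
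$\nu(z_j)<\infty$ and $\log z_j$ has no component of degree below $j$. The
coefficient of $c_k$ in $\log u$, taken modulo $[\mathfrak{u},\mathfrak{u}]$, is
additive in $u$. For $u=z_k$ it therefore equals $\prod_{j<k}(2^k-2^j)\neq0$. Now
$\mathfrak{u}_k$ is spanned by $c_k$ and brackets of elements of lower degree, so
induction on $k$ gives $\mathfrak{h}_k=\mathfrak{u}_k$ in Lemma \ref{lem.box}.
Also, $\log((\delta_\lambda z)^{-1}\delta_{\lambda'}z)$ is a polynomial in
$(\lambda,\lambda')$ which vanishes on the diagonal. Hence
\[
\nu(e^{s\log z})\lesssim s^{1/\kappa}\quad\text{and}\quad
\nu((\delta_\lambda z)^{-1}\delta_{\lambda'}z)\lesssim|\lambda-\lambda'|^{1/\kappa}.
\]
Finally, $c_k\mapsto(\log x)_k$ defines a homomorphism $\Phi:U\to G$ which commutes
with dilations and sends $z$ to $x$. Thus $\|\Phi(u)\|\leq\nu(u)\|x\|$.
\end{proof}

In particular, the path $[0,1]\ni s\mapsto e^{s\log x}$ has $\kappa$-variation
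$\lesssim\|x\|$, and $R(\xi)\lesssim D$.

\section{The logarithm approximation problem}\label{sec.4}

\begin{notation}
For each $x\in G$ fix a word $\omega(x)$ with $S(\omega(x))=x$ and
$\ell(\omega(x))\leq2\|x\|$, taking $\omega(1)$ to be empty. Write
$\omega(x,y):=\omega(x^{-1}y)$. If $L=0$, read $1/L$ as $\infty$.
\end{notation}

\subsection{Filling estimates}

We first halve the exponent in Lemma \ref{lem.cell}. The filling by dilations used
here is the one behind the isoperimetric inequality of degree $\kappa+1$ in graded
nilpotent groups \cite{Gromov,Pittet}. We must also record how much the error from
each cell is amplified.

\begin{proposition}\label{pro.bigon}
For $t>0$, $\cE(t)\lesssim\cB\,t^\kappa\min(t,1/L)\,e^{Lt}$.
\end{proposition}

\begin{proof}
Let $v,w$ be as in the definition of $\cE(t)$, and put
\[
r=\min(t,1/L),\quad n=\lceil t/r\rceil,\quad J=\lceil(t/r)^\kappa\rceil,\quad
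\lambda_j=1-j/J.
\]
Split $v=v_1\cdots v_n$ with $\ell(v_i)\leq r$, and let
$x_i=S(v_{i+1}\cdots v_n)^{-1}$. Then $\|x_i\|\leq t$, $x_n=1$, and
$x_{i-1}^{-1}x_i=S(v_i)$. Fix $1\leq j\leq J$ and set
$u_i=\omega(\delta_{\lambda_{j-1}}x_i,\delta_{\lambda_j}x_i)$. By Proposition
\ref{pro.free}, $\ell(u_i)\lesssim J^{-1/\kappa}t\leq r$. The words
\[
\big(\lambda_{j-1}(v_1\cdots v_i)\big)\,u_i\,\big(\lambda_j(v_{i+1}\cdots v_n)\big),
\qquad0\leq i\leq n,
\]
lead from $u_0(\lambda_jv)$ to $\lambda_{j-1}v$. Step $i$ replaces
$u_{i-1}(\lambda_jv_i)$ by $(\lambda_{j-1}v_i)u_i$. These two words have the same
image under $S$ and have length $\lesssim r$. They are followed by a word of length
at most $\lambda_jt$. Since $Lr\leq1$, Lemma \ref{lem.cell} and
Eq.~(\ref{e.Delta}) give
\[
\Delta(\lambda_{j-1}v,u_0(\lambda_jv))\lesssim n\cB r^{\kappa+1}e^{\lambda_jLt}.
\]
The same holds for $w$, with the same $u_0$ because $S(v)=S(w)$. Therefore
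\[
\Delta(\lambda_{j-1}v,\lambda_{j-1}w)\leq\Delta(\lambda_jv,\lambda_jw)
+c(\kappa)n\cB r^{\kappa+1}e^{\lambda_jLt}.
\]
Sum over $j$, using $\lambda_J=0$, $nJr^{\kappa+1}\leq4t^{\kappa+1}$, and
\[
\sum_{j=1}^Je^{\lambda_jLt}\leq J\int_0^1e^{\lambda Lt}d\lambda\leq Je^{Lt}r/t.\qedhere
\]
\end{proof}

\begin{lemma}[Telescoping]\label{lem.tel}
Let $w_0,\dots,w_q$ be words of length at most $\alpha$, with $w_q$ empty. Let
$b_1,\dots,b_q$ be words of length at most $\beta$ with $S(w_{k-1})=S(b_kw_k)$.
Then for arbitrary words $W_1,\dots,W_q$,
\[
\Delta(w_0,W_1\cdots W_q)\leq q\,\cE(\alpha+\beta)+e^{L\alpha}\sum_{k=1}^q\Delta(b_k,W_k).
\]
\end{lemma}

\begin{proof}
By Eq.~(\ref{e.Delta}),
\begin{align*}
\Delta(W_1\cdots W_{k-1}w_{k-1},W_1\cdots W_kw_k)
&\leq\Delta(w_{k-1},b_kw_k)+\Delta(b_kw_k,W_kw_k)\\
&\leq\cE(\alpha+\beta)+e^{L\alpha}\Delta(b_k,W_k).
\end{align*}
Now sum over $k$.
\end{proof}

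The lengths of the $W_k$ do not appear in this bound, so it may be applied at all
scales. Arguments over dyadic scales of this kind are familiar from rough path
theory \cite{Davie,FV} and from filling inequalities \cite{Young}. Given a path $g$
and a partition $\Pi=\{t_0<\dots<t_q\}$, let
\[
W(\Pi):=\omega(g(t_0),g(t_1))\cdots\omega(g(t_{q-1}),g(t_q)).
\]

\begin{proposition}\label{pro.fill}
Let $g:[0,T]\to G$ be continuous with $g(0)=1$ and $\cA(g)<\infty$. Let $R>0$
satisfy $\rho(g(t),g(T))\leq R$ for all $t$, and put $r=\min(R,1/L)$. There are
partitions $\Pi_J$ of $[0,T]$ with mesh tending to zero such that
\begin{equation}\label{e.fill}
\Delta(w,W(\Pi_J))\lesssim\cB\,(1+LR)^\kappa e^{LR}\big(\cA(g)+r^{\kappa+1}\big)
\end{equation}
for all $J$ and all words $w$ with $S(w)=g(T)$ and $\ell(w)\leq R+r$.
\end{proposition}

\begin{proof}
Let $r_j=2^{-j}r$. Starting from $0$, mark successively the first time at which
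$g$ is at distance $r_j$ from its value at the previous mark. There are at most
$n_g(r_j)$ positive marks. Let $\Pi_j$ consist of the marks at the scales
$r_0,\dots,r_j$ together with the multiples of $2^{-j}T$. These partitions are
nested, and $g$ has diameter at most $2r_j$ on each interval of $\Pi_j$. The number
$q_j$ of such intervals is at most $2^j+\sum_{i\leq j}n_g(r_i)$. Since $n_g$ is
non-increasing,
\begin{equation}\label{e.count}
\sum_{j\geq0}q_jr_j^{\kappa+1}\lesssim r^{\kappa+1}+\sum_{i\geq0}n_g(r_i)r_i^{\kappa+1}
\lesssim r^{\kappa+1}+\cA(g).
\end{equation}

Fix $J$, and for $0\leq j\leq J$ put
\[
\varepsilon_j:=\sum_{[s,t]}\Delta\big(\omega(g(s),g(t)),W(\Pi_J\cap[s,t])\big),
\]
the sum being over the intervals of $\Pi_j$. Then $\varepsilon_J=0$. For $j<J$, let
$s=t_0<\dots<t_q=t$ be the points of $\Pi_{j+1}$ in one interval of $\Pi_j$. Apply
Lemma \ref{lem.tel} with $\alpha=\beta=4r_j$ and
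\[
w_k=\omega(g(t_k),g(t)),\quad b_k=\omega(g(t_{k-1}),g(t_k)),\quad
W_k=W(\Pi_J\cap[t_{k-1},t_k]).
\]
Summing over the intervals gives
$\varepsilon_j\leq q_{j+1}\cE(8r_j)+e^{4Lr_j}\varepsilon_{j+1}$. We have
$\sum_j4Lr_j\leq8$ and $\cE(8r_j)\lesssim\cB r_{j+1}^{\kappa+1}$. So by
Eq.~(\ref{e.count}),
\[
\varepsilon_0\lesssim\cB\big(\cA(g)+r^{\kappa+1}\big).
\]

Apply Lemma \ref{lem.tel} once more, now to the points $t_k$ of $\Pi_0$, with $b_k$
and $W_k$ given by the same formulas. Take $w_0=w$ and $w_{q_0}$ empty. For the
other $k$, take a word $w_k$ of length at most $R+r$ with
$S(w_k)=g(t_k)^{-1}g(T)$. By Proposition \ref{pro.bigon},
\[
\Delta(w,W(\Pi_J))\leq q_0\cE(R+5r)+e^{L(R+r)}\varepsilon_0
\lesssim e^{LR}\big(\cB q_0R^\kappa r+\varepsilon_0\big).
\]
As $R^\kappa r\leq(1+LR)^\kappa r^{\kappa+1}$, Eq.~(\ref{e.count}) finishes the
proof.
\end{proof}

\subsection{From words to flows}

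The following qualitative approximation is of a classical type; compare
\cite{SL}. Its constants involve higher derivatives of $V$, but they disappear in
the limit.

\begin{lemma}\label{lem.limit}
Let $g=g^\xi$ with $\xi\in C^1([0,T],F)$. If $\mu^\xi(m)$ is defined, then
$\mu^{W(\Pi)}(m)\to\mu^\xi(m)$ as the mesh $|\Pi|$ tends to zero.
\end{lemma}

\begin{proof}
Suppose first that $M=\R^n$ and that the $V_a$ have compact support. On an interval
$[s,t]$ of length $h$ we have $g(s)^{-1}g(t)=1+\xi(t)-\xi(s)+O(h^2)$. By
Eq.~(\ref{e.holder}), the word $u=\omega(g(s),g(t))$ has length $O(h^{1/\kappa})$.
So Eq.~(\ref{e.taylor}) with $j=\kappa$ gives, uniformly in $z$,
\[
\mu^u(z)=z+V_{\xi(t)-\xi(s)}(z)+O(h^{1+1/\kappa}).
\]
The flow of $V_{\dot\xi}$ from $s$ to $t$ has the same expansion, and it is
Lipschitz uniformly in $s,t$. Transporting the one step errors by this flow and
summing, we find an error $O(|\Pi|^{1/\kappa})$ at every partition time. The whole
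trajectory of $W(\Pi)$ from $m$ then lies within $O(|\Pi|^{1/\kappa})$ of the exact
trajectory.

In general, multiply the $V_a$ by a compactly supported function equal to $1$ near
the exact trajectory. Embed $M$ as a closed submanifold of some $\R^n$ and extend
the new fields with compact support. The first case applies, and for small $|\Pi|$
the trajectory of $W(\Pi)$ stays where the fields were not changed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
If $R=0$, then $\xi$ is constant and there is nothing to prove. Otherwise let
$r=\min(R,1/L)$ and $\zeta(s)=sC^\xi$ for $0\leq s\leq1$. Then
$\mu^\zeta=e^{V_{C^\xi}}$ and $g^\zeta(s)=e^{sC^\xi}$. By Proposition
\ref{pro.free} and Eq.~(\ref{e.A}) with $p=\kappa$,
\[
\cA(g^\zeta)+r^{\kappa+1}\lesssim D^{\kappa+1}\lesssim\cA(g^\xi).
\]
As $\|g^\xi(T)\|\leq R$, there are words $w$ with $S(w)=g^\xi(T)$ and
$\ell(w)\leq R+r$. For any such $w$, apply Proposition \ref{pro.fill} and Lemma
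\ref{lem.limit} to both $\xi$ and $\zeta$. This gives
\begin{equation}\label{e.both}
d_M(\mu^\xi,\mu^w)+d_M(e^{V_{C^\xi}},\mu^w)\lesssim\cB(1+LR)^\kappa e^{LR}\cA(g^\xi),
\end{equation}
which proves Eq.~(\ref{e.main}).

Now let $y$ solve $\dot y=V_{\dot\xi}(y)$ on $[0,t]$ with $y(0)=m$. Apply
Proposition \ref{pro.fill} and Lemma \ref{lem.limit} on $[0,t]$, with $D+1$ in the
role of $R$, and then use Lemma \ref{lem.lip}. We obtain
\begin{equation}\label{e.apriori}
d(m,y(t))\leq K_m(D,\cA(g^\xi)),
\end{equation}
where $K_m$ is finite, increasing in both arguments, and independent of $t$ and
$\xi$. If $M$ is complete, a maximal solution therefore stays in a compact set, and
so exists on $[0,T]$. The same applies to $\zeta$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor.p}]
Eq.~(\ref{e.p}) follows from Eqs.~(\ref{e.A}) and (\ref{e.main}), since
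$R\lesssim D$. Note that $D\leq\|g^\xi\|_p$. For Eq.~(\ref{e.N}), take $p=1$ if
$\xi$ is $E$-valued. Otherwise take $p=\kappa$ and use Eq.~(\ref{e.holder}). For
Eq.~(\ref{e.bch}), choose $\xi$ so that $g^\xi$ runs along $e^{sA}$ and then along
$e^Ae^{sB}$, for $0\leq s\leq1$. Then $\mu^\xi=e^{V_B}\circ e^{V_A}$, and
$\|g^\xi\|_\kappa\lesssim\|e^A\|+\|e^B\|$ by Proposition \ref{pro.free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.rough}]
We use Lyons' limit theorem in the following form \cite[Chapter 10]{FV}. Let $V$ be
smooth and compactly supported on $\R^n$. If $\xi^J$ are $E$-valued paths such that
$g^{\xi^J}\to g$ uniformly with bounded $p$-variation, then the solutions driven by
$\xi^J$ converge uniformly to the unique solution driven by $g$.

Take partitions $\Pi_J$ with mesh tending to zero, and let the $C^1$ path $\xi^J$
trace $\omega(g(s),g(t))$ on each interval $[s,t]$ of $\Pi_J$. Then $g^{\xi^J}=g$
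on $\Pi_J$, and $g^{\xi^J}$ has length at most $2\rho(g(s),g(t))$ on $[s,t]$. Hence
$g^{\xi^J}\to g$ uniformly. Splitting each increment at its first and last points
of $\Pi_J$ shows that $\|g^{\xi^J}\|_p\leq5\|g\|_p$. By Eqs.~(\ref{e.A}) and
(\ref{e.apriori}), the solutions from $m$ driven by the $\xi^J$ all lie in one
compact set. Cut off $V$ outside a neighborhood of this set and embed $M$ as in
Lemma \ref{lem.limit}. The limit theorem gives a solution on $[0,T]$ lying in that
set, and Eq.~(\ref{e.p}) for $\xi^J$ passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.unitary}]
Let $E$ be the real span of the $A(t)$, normed so that its unit ball is the convex
hull of the $\pm A(t)$. Let $M$ be the unit sphere of $\mathbb{C}^n$, $V_a(m)=am$,
and $\dot\xi=A$. Then $L=0$ and $\int_0^T|\dot\xi|dt\leq T$. By multilinearity,
$\cB$ is the supremum in the statement. The map
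$a_1\otimes\dots\otimes a_k\mapsto a_k\cdots a_1$ sends $g^\xi(T)$ to the truncated
Dyson series and $C^\xi$ to $\Omega$, so $V_{C^\xi}(m)=\Omega m$. Chordal distance
is at most spherical distance, and so Eq.~(\ref{e.N}) applies.
\end{proof}

\section{First order logarithm estimates}\label{sec.5}

Theorem \ref{thm.main} needs no control of the curvature, so we may apply it on the
tangent bundle with a metric of our choice.

\begin{proof}[Proof of Theorem \ref{thm.diff}]
Let $\eta=(1+HR)^{-1}$ and let $\hat M$ be a component of $TM$ minus the zero
section. Give $\hat M$ the metric in which a curve $v(s)$ over $\sigma(s)$ has
squared speed
\[
Q=|u|^2+\eta^2|b|^2/|v|^2,\qquad u=\sigma',\quad b=\nabla_sv.
\]
For $X\in\Gamma(TM)$, let $\hat X$ be the generator of $e^{tX}_*$ on $\hat M$. The
map $X\mapsto\hat X$ preserves brackets, and the flows of lifted fields are the
differentials of the original flows. Also $|\hat X|\leq|X|+\eta|\nabla X|$, so the
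lifted system has $\hat\cB\leq\cB+\eta\cB'$.

Move the curve $v(s)$ by $e^{tX}_*$, where $X=V_a$ and $|a|\leq1$. Commuting
covariant derivatives, as in \cite[Proposition 6.1]{Driver}, gives
\[
\nabla_tu=\nabla_uX,\quad\nabla_tv=\nabla_vX,\quad
\nabla_tb=\nabla_bX+\nabla^2_{u\otimes v}X+\Rm(X,u)v.
\]
Consequently
\[
\tfrac12|\partial_tQ|\leq L|u|^2+2L\eta^2\frac{|b|^2}{|v|^2}
+\eta^2H|u|\frac{|b|}{|v|}\leq(2L+\tfrac12\eta H)Q.
\]
So the lifted system satisfies Assumption \ref{ass.1} with
$\hat LR\leq2LR+\frac12$.

For small $\varepsilon>0$ choose $w$ with $S(w)=g^\xi(T)$ and
$\ell(w)\leq R+\varepsilon$. Let $|v|=1$. By Eq.~(\ref{e.both}) on $\hat M$, each
of $\mu^\xi_*v$ and $e^{V_{C^\xi}}_*v$ is joined to $\mu^w_*v$ by a curve $v(s)$ of
length at most $\eta\theta$, where $\theta=c(\kappa)\Theta+\varepsilon$. Along this
curve $\log|v(s)|$ varies by at most $\theta$, so
$|v(s)|\leq e^{L\ell(w)+\theta}$ by Lemma \ref{lem.lip}. Its speed for $d^{TM}$ is
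at most $\eta^{-1}\max(1,|v(s)|)\sqrt Q$. Its length for $d^{TM}$ is therefore at
most $\theta e^{L\ell(w)+\theta}$. Add the two lengths and let
$\varepsilon\downarrow0$.
\end{proof}

\section{Lower bounds}\label{sec.6}

We write $\tilde A$ for the left invariant vector field associated to a Lie algebra
element $A$. Its flow consists of right translations, so it is a Killing field for
any right invariant Riemannian metric.

\subsection{Brackets and $p$-variation}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(1)]
Given $|a_i|\leq1$, put $u_0=(a_0)$ and $u_k=u_{k-1}(a_k)\bar u_{k-1}(-a_k)$. Then
$\ell(u_\kappa)\leq3\cdot2^\kappa$, $S(u_\kappa)=1$, and $S_{\kappa+1}(u_\kappa)$ is
the untruncated bracket $Z=[\cdots[a_0,a_1],\dots,a_\kappa]$. If $\xi$ traces
$\lambda u_\kappa$, then $C^\xi=0$, and Eq.~(\ref{e.taylor}) gives
\[
d(\mu^\xi(m),m)=\lambda^{\kappa+1}\big(|V_Z(m)|+o(1)\big)\quad\text{as }\lambda\downarrow0.
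\]
Hence $|V_Z(m)|\leq(3\cdot2^\kappa)^{\kappa+1}K$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(3)]
First we claim that if $\xi$ traces a word $w$ with $S(w)=1$, then
\begin{equation}\label{e.central}
\cW(\xi,0)\gtrsim|S_{\kappa+1}(w)|.
\end{equation}
Let $M$ be the free nilpotent group of step $\kappa+1$ over $\R^2$ with a fixed
right invariant metric, and let $V_a=\lambda\tilde a$. Then $L=0$. Brackets of
length $\kappa+1$ are central and so have constant length, whence
$\cB\lesssim\lambda^{\kappa+1}$. Also
$\mu^\xi(1)=\exp(\lambda^{\kappa+1}S_{\kappa+1}(w))$. Letting $\lambda\downarrow0$
proves the claim.

Let $w_0$ be a word of length $1$ with $S(w_0)=1$ and $Z:=S_{\kappa+1}(w_0)\neq0$,
such as a suitable multiple of the word $u_\kappa$ above. Suppose first that
$p\geq3/2$, and let $\theta=2^{-1/p}$. Obtain $w_j$ by cutting $w_{j-1}$ into $2^j$
pieces of equal length and appending $\theta^jw_0$ to each piece. Then
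$\ell(w_j)=\sum_{i\leq j}(2\theta)^i\lesssim(2\theta)^j$. The inserted words are
central in step $\kappa+1$, so
\[
S(w_J)=1\quad\text{and}\quad S_{\kappa+1}(w_J)=\sum_{j=0}^J2^{-j(\kappa+1-p)/p}Z.
\]
Fix $J$ so large that $|S_{\kappa+1}(w_J)|\gtrsim1/(\kappa+1-p)$.

Let $g_j:[0,1]\to G$ be the loop obtained by running $w_j$ at constant speed. It is
$\ell(w_j)$-Lipschitz and agrees with $g_{j-1}$ at the multiples of $2^{-j}$. So
$\sup_t\rho(g_j(t),g_{j-1}(t))\lesssim\theta^j$. If $2^{-k-1}<|t-s|\leq2^{-k}$,
comparison with $g_{\min(k,J)}$ gives
\[
\rho(g_J(s),g_J(t))\lesssim2^{-k}\ell(w_k)+\sum_{j>k}\theta^j\lesssim|t-s|^{1/p}.
\]
For $p<3/2$, both conclusions hold with $J=0$.

The periodic extension of $g_J$ to $[0,q]$ has diameter $\lesssim1$ and
$1/p$-H\"older constant $\lesssim1$. So the $p$th power of its $p$-variation is
$\lesssim q$. Let $\xi$ trace $q$ copies of $\lambda w_J$, where $\lambda>0$ is a
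small constant depending on $\kappa$, and apply Eq.~(\ref{e.central}). For the last
assertion take $q=1$ and let $p\uparrow\kappa+1$, using
$\|g\|_{\kappa+1}\leq\|g\|_p$.
\end{proof}

\subsection{The exponential rate}

\begin{lemma}\label{lem.test}
Let $\alpha$ be a compactly supported smooth one form on $G$ which is closed near
$\Gamma^\xi$. Let $\phi$ be a bounded smooth function on $G$ with
$|\tilde a\phi|\leq\Lambda_0|a|$ for $a\in E$. Then for $\Lambda>\Lambda_0$,
\[
e^{-\phi(g^\xi(T))}\Big|\int_{\Gamma^\xi}\alpha\Big|\lesssim\cW(\xi,\Lambda)\,
\sup_{|a_i|\leq1}\,\sup_G\,e^{-\phi}\,|\tilde a_1\cdots\tilde a_\kappa(\alpha(\tilde a_0))|.
\]
\end{lemma}

\begin{proof}
Give $M=G\times\R$ the complete metric $h+e^{-2\phi}dz^2$, where $h$ is right
invariant. For $\tau>0$ let $V_a=\tilde a+\tau\alpha(\tilde a)\partial_z$. The Lie
derivative of the metric along $\tilde a$ is $-2(\tilde a\phi)e^{-2\phi}dz^2$. The
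field $\alpha(\tilde a)\partial_z$ is independent of $z$ and has compact support in
the $G$ variable. So $L\leq\Lambda_0+O(\tau)\leq\Lambda$ for small $\tau$.

A bracket of length $\kappa+1$ is $\tau\partial_z$ times a signed sum of at most
$c(\kappa)$ terms of the form $\tilde a_1\cdots\tilde a_\kappa(\alpha(\tilde a_0))$.
Thus $\cB$ is at most $c(\kappa)\tau$ times the supremum in the statement.

Where $d\alpha=0$, the map $X\mapsto X+\tau\alpha(X)\partial_z$ preserves brackets.
So $V_A=\tilde A+\tau\alpha(\tilde A)\partial_z$ near $\Gamma^\xi\times\R$ for every
$A\in F$. Hence $\mu^\xi(1,0)$ and $e^{V_{C^\xi}}(1,0)$ both lie over $g^\xi(T)$,
and their $z$ coordinates differ by $\tau\int_{\Gamma^\xi}\alpha$. Their distance
is $\tau e^{-\phi(g^\xi(T))}|\int_{\Gamma^\xi}\alpha|+o(\tau)$. Divide by $\tau$
and let $\tau\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(2)]
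The upper bound is Theorem \ref{thm.main}. For the lower bound, fix
$\varepsilon>0$ and $x_*\in\Gamma^\xi$ with $\rho(x_*,g^\xi(T))=R$. Average left
translates of $\min(R,\rho(\cdot,g^\xi(T)))$ against a smooth approximate identity.
Left translations are $\rho$-isometries, so we obtain a bounded smooth $\phi_0$ with
$|\tilde a\phi_0|\leq|a|$, $\phi_0(g^\xi(T))<\varepsilon$, and
$\phi_0>R-\varepsilon$ on an open neighborhood $O$ of $x_*$.

Choose a proper closed subarc $I\subset O$ of $\Gamma^\xi$, and let $I'$ be the
complementary closed arc. Let $f$ be smooth, equal to $0$ near the initial point of
$I$ and to $1$ near its final point. The compact set
$I\cap\operatorname{supp}df$ lies in $O\setminus I'$. Choose
$\chi\in C_c^\infty(O\setminus I')$ equal to $1$ near this set. Then
$\alpha=\chi\,df$ equals $df$ near $I$ and vanishes near $I'$. So it is closed near
$\Gamma^\xi$ and has integral $1$. Lemma \ref{lem.test} with
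$\phi=(\Lambda-1)\phi_0$ gives
\[
\cW(\xi,\Lambda)\geq c\,e^{(\Lambda-1)(R-2\varepsilon)}\quad\text{for }\Lambda>1,
\]
with $c>0$ independent of $\Lambda$. Let $\Lambda\to\infty$ and then
$\varepsilon\downarrow0$.
\end{proof}

\begin{remark}
The constant in the exponent of Eq.~(\ref{e.N}) must grow at least linearly in
$\kappa$. Let $\xi$ trace $(e_1,e_2)$ in $\R^2$ with the $\ell^1$ norm. Then $N=2$,
and $\Gamma^\xi$ is simple because it projects to a triangle. Substitute $zE_{12}$
and $zE_{21}$ for $e_1$ and $e_2$, where $E_{ij}$ are the $2\times2$ matrix units.
Then $e^{e_1}e^{e_2}$ has determinant $1$ and trace $2+z^2$, so $e^{C^\xi/2}$ has
trace $\sqrt{4+z^2}$ modulo $z^{\kappa+1}$. For even $k$ with $2\leq k\leq\kappa$,
the coefficient of $z^k$ has modulus comparable to $2^{-k}k^{-3/2}$. For a word of
length $\ell$, the corresponding coefficient has modulus at most $2\ell^k/k!$. So
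$R\geq\|e^{C^\xi/2}\|\geq c\kappa$ with an absolute $c>0$, and Theorem
\ref{thm.sharp}(2) applies.
\end{remark}

\subsection{Products of two exponentials}

\begin{example}\label{ex.bch}
Let $\kappa=2$, $E=\R^3$, $A=e_1+[e_2,e_3]$, and $B=\varepsilon^2e_2$ with
$0<\varepsilon\leq1$. Choose $\xi$ as in the proof of Eq.~(\ref{e.bch}). We show
that $\cW(\xi,\Lambda)\geq c\,\varepsilon=c|B|^{1/2}$ for all $\Lambda>0$, with
$c>0$ independent of $\varepsilon$. So no bound in terms of $L$ and $\cB$ can be
$O(|B|)$.

Let $f(x)$ be the coefficient of $[e_2,e_3]$ in $\log x$, and put
$\pi(x)=e^{-f(x)A}x$. Then $f(e^{tA}x)=t+f(x)$ and $\pi(e^{tA}x)=\pi(x)$. Since
$C^\xi=A+\varepsilon^2e_2+\frac12\varepsilon^2[e_1,e_2]$,
\[
f(e^{sC^\xi})=s\quad\text{and}\quad\delta_{1/\varepsilon}\pi(e^{sC^\xi})
=\exp\big(s\varepsilon e_2+\tfrac12s(1-s)[e_1,e_2]\big).
\]
Fix $\psi\in C_c^\infty(\frac13,\frac23)$ with integral $1$. Fix
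$\chi_0\in C_c^\infty(G)$ equal to $1$ near the identity and supported where the
coefficient of $[e_1,e_2]$ in the logarithm is below $1/10$. Put
\[
\chi=\chi_0\circ\delta_{1/\varepsilon}\circ\pi\quad\text{and}\quad
\alpha=\chi\,\psi(f)\,df.
\]
This form has compact support. It equals $\psi(f)df$ near the side $e^{sA}$ of
$\Gamma^\xi$ and vanishes near the other two sides. So it is closed near
$\Gamma^\xi$ and has integral $1$.

Derivatives of $\chi$ and $f$ along left invariant fields take the same values at
$x$ and at $\pi(x)$, and $\|\pi(x)\|=O(\varepsilon)$ on the support of $\alpha$.
Moreover,
\[
f(\delta_\varepsilon y)=\varepsilon^2f(y)\quad\text{and}\quad
\chi(\delta_\varepsilon y)=\chi_0\big(e^{-f(y)(\varepsilon e_1+[e_2,e_3])}y\big).
\]
So on that support, $k\geq1$ derivatives along fields $\tilde a$ with $a\in E$ and
$|a|\leq1$ are $O(\varepsilon^{-k})$ for $\chi$ and $O(\varepsilon^{2-k})$ for $f$.
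Hence $\tilde a_1\tilde a_2(\alpha(\tilde a_0))=O(\varepsilon^{-1})$, and Lemma
\ref{lem.test} with $\phi=0$ gives the claim.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABZ} L. Agabiti, A. Bonicelli, and L. Zambotti, \emph{Remainders of
generalised Taylor expansions and a priori bounds for rough differential
equations}, arXiv:2607.18635.

\bibitem{ACR} A. Arnal, F. Casas, and J. L. Ruiz-Benito, \emph{Error bounds for the
truncated Baker--Campbell--Hausdorff and Zassenhaus formulas in unitary problems},
arXiv:2607.07692.

\bibitem{Bailleul} I. Bailleul, \emph{Flows driven by rough paths},
arXiv:1203.0888.

\bibitem{BC} I. Bailleul and R. Catellier, \emph{Non-explosion criteria for rough
differential equations driven by unbounded vector fields}, arXiv:1802.04605.

\bibitem{BLM} K. Beauchard, J. Le Borgne, and F. Marbach, \emph{On expansions for
nonlinear systems, error estimates and convergence issues}, arXiv:2012.15653.

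\bibitem{BGLY} Y. Boutaib, L. G. Gyurk\'o, T. Lyons, and D. Yang,
\emph{Dimension-free Euler estimates of rough differential equations}, Rev.
Roumaine Math. Pures Appl. \textbf{59} (2014).

\bibitem{CSTWZ} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, \emph{Theory
of Trotter error with commutator scaling}, Phys. Rev. X \textbf{11} (2021), 011020.

\bibitem{Davie} A. M. Davie, \emph{Differential equations driven by rough paths: an
approach via discrete approximation}, Appl. Math. Res. Express (2007).

\bibitem{Driver} B. K. Driver, \emph{On truncated logarithms of flows on a
Riemannian manifold}, arXiv:1810.02414.

\bibitem{Driver2} B. K. Driver, \emph{Global existence of geometric rough flows},
arXiv:1810.03708.

\bibitem{FLZ} D. Fang, D. Liu, and S. Zhu, \emph{High-order Magnus expansion for
Hamiltonian simulation}, arXiv:2509.06054.

\bibitem{FR} E. Feleqi and F. Rampazzo, \emph{Integral representation for
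bracket-generating multi-flows}, arXiv:1709.02677.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional stochastic
processes as rough paths}, Cambridge University Press, 2010.

\bibitem{Gromov} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London
Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem{LY} X.-M. Li and K. Ying, \emph{Strong completeness of SDEs and
non-explosion for RDEs with coefficients having unbounded derivatives},
arXiv:2502.08799.

\bibitem{Magnus} W. Magnus, \emph{On the exponential solution of differential
equations for a linear operator}, Comm. Pure Appl. Math. \textbf{7} (1954),
649--673.

\bibitem{Pittet} C. Pittet, \emph{Isoperimetric inequalities for homogeneous
nilpotent groups}, Geometric group theory, de Gruyter, 1995.

\bibitem{Strichartz} R. S. Strichartz, \emph{The Campbell--Baker--Hausdorff--Dynkin
formula and solutions of differential equations}, J. Funct. Anal. \textbf{72}
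(1987), 320--345.

\bibitem{SL} H. J. Sussmann and W. Liu, \emph{Limits of highly oscillatory controls
and the approximation of general paths by admissible trajectories}, Proc. 30th IEEE
Conference on Decision and Control, 1991.

\bibitem{Yoshida} H. Yoshida, \emph{Construction of higher order symplectic
integrators}, Phys. Lett. A \textbf{150} (1990), 262--268.

\bibitem{Young} R. Young, \emph{Filling inequalities for nilpotent groups},
arXiv:math/0608174.

\end{thebibliography}
\end{document}
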